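\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\Sph}{\mathbb S}
\newcommand{\ra}{\longrightarrow}
\newcommand{\sma}{\wedge}
\newcommand{\ti}{\widetilde}
\newcommand{\mc}{\mathcal}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\type}{\operatorname{type}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\Barc}{\operatorname{Bar}}

\title{When the cochains of a suspension are square-zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
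We prove the Triviality Conjecture of Heuts and Land, that the cochains on $S^n$ with coefficients in a ring spectrum $A$ are a trivial square-zero $\E_{n+1}$-algebra only when $A$ is rational. We extend this to the high suspensions of every finite complex, where the answer is governed by the height of $A$ and the type of the complex. We also characterize the simply connected finite complexes whose Spanier--Whitehead duals are trivial $\E_k$-algebras.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction.}

The reduced cohomology of a suspension has no nonzero products, but it does have nonzero Steenrod operations. So the cochains of a suspension resemble a square-zero extension only until we remember too much of their commutativity. It is natural to ask how much is too much.

To make this precise, let $X$ be a based space and $A$ an $\E_k$-ring spectrum. The reduced cochains $F(X,A)$ form a non-unital $\E_k$-ring spectrum. We call it \emph{$\E_k$-trivial} if it is equivalent to one with the zero multiplication. For $A=\Sph$ this says that the augmented $\E_k$-ring $DX=F(X_+,\Sph)$ is a trivial square-zero extension of $\Sph$. When $A$ is an $\E_{k+1}$-ring there is also the stronger notion of triviality \emph{over $A$}, in which the equivalence is one of $A$-algebras.

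Malkiewich \cite[Theorem 1.1]{Mal}, refining a theorem of Lazarev \cite{Laz}, proved that $D(\Sigma X)$ is $\E_1$-trivial. He also noted that an observation of Miller and McClure \cite[III.1.2]{BMMS} rules out $\E_\infty$-triviality. Heuts and Land \cite{HL} proved that $F(\Sigma^nX,A)$ is $\E_n$-trivial for all $X$ and $A$. Their \emph{Triviality Conjecture} asserts that this is sharp: for $n\geq1$ and an $\E_{n+2}$-ring $A$, the cochains of $S^n$ are $\E_{n+1}$-trivial over $A$ if and only if $A$ is rational. We prove the conjecture in a stronger form.

\begin{thm}\label{thm:main}
Let $n\geq 1$ and let $A$ be an $\E_{n+1}$-ring spectrum. Then $F(S^n,A)$ is $\E_{n+1}$-trivial if and only if $A$ is rational.

More generally, let $X$ be a connected finite complex with torsion-free homology, such that $\ti H_i(X;\Z)\neq0$ for some $i\leq n$. If $F(X,A)$ is $\E_{n+1}$-trivial, then $A$ is rational.
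\end{thm}

Heuts and Land proved their conjecture when $n\leq2$, when $A$ is bounded below, when $A$ is $\E_\infty$, and when $A\sma H\F_p$ or $A\sma KU/p$ is nonzero for some $p$ \cite[Theorem C]{HL}. These cases leave out the rings that are visible only at chromatic heights two and above. There are many such rings, for instance the $K(2)$-localizations of the $\E_k$-ring structures on type $2$ generalized Moore spectra built by Burklund \cite{Bur}.

Like Heuts and Land, we study operadic structure maps and power operations. Our idea is that triviality forces the Tate spectrum $A^{tC_p}$ to vanish, and to do so within the skeleton of $BC_p$ that an $\E_{n+1}$-structure can see. The transfer then remains split injective on that skeleton, and the power operation lets us remove factors of $p$ one at a time. This last step is modeled on the proof of May's nilpotence conjecture by Mathew, Naumann and Noel \cite{MNN15}, and on the $p$-derivations of Carmeli, Schlank and Yanovski \cite{CSY}.

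For a complex with torsion, rationality is no longer the right condition. At a prime $p$, let $K(h)$ be Morava $K$-theory, with $K(0)=H\Q$ and $K(\infty)=H\F_p$. Let $\type_p(X)$ be the least $t$ with $\ti K(t)_*X\neq0$, or $\infty$ if there is none. We say that \emph{the height of $A$ is at most the type of $X$} if
\begin{equation}\label{eq:height}
K(h)\sma A\simeq *\quad\text{for every prime $p$ and every $h$ with }\type_p(X)<h\leq\infty .
\end{equation}
For a sphere this means that $A$ is rational. Thus the next theorem contains the Triviality Conjecture as the case $b=d=n$.

\begin{thm}\label{thm:finite}
Let $1\leq b\leq d$, and let $X$ be a finite based complex of dimension at most $d$ with $\ti H_i(X;\Z)=0$ for $i<b$. Let $A$ be an $\E_{n+1}$-ring with $n\geq 2d-b$. If $F(X,A)$ is $\E_{n+1}$-trivial, then the height of $A$ is at most the type of $X$.
\end{thm}

The proof adapts the valuation argument in Hahn's theorem on the Bousfield classes of $H_\infty$-rings \cite{Hahn} to a finite amount of commutativity. The bound $2d-b$ cannot be replaced by $d$ plus a constant (Proposition \ref{prop:example}), though we do not claim that it is optimal when $b<d$.

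After enough suspensions, Theorem \ref{thm:finite} has a converse.

\begin{thm}\label{thm:dichotomy}
For each finite based complex $X$ there is an integer $c$ with the following property. Let $m\geq c$, let $k\geq m+c$, and let $A$ be an $\E_k$-ring. Then $F(\Sigma^mX,A)$ is $\E_k$-trivial if and only if the height of $A$ is at most the type of $X$.

The ``if'' direction holds for all $k\geq1$, and gives triviality over $A$ when $A$ is an $\E_{k+1}$-ring.
\end{thm}

So there are only two possibilities for a high suspension $\Sigma^mX$. Either its cochains are as trivial as the structure on $A$ allows, or the theorem of Heuts and Land is sharp up to an additive constant that depends only on $X$.

Finally we return to sphere coefficients. Here the suspension hypothesis of \cite{Mal} and \cite{HL} can be replaced by a necessary and sufficient condition.

\begin{thm}\label{thm:criterion}
Let $X$ be a simply connected finite based complex and $k\geq1$. Then $DX$ is $\E_k$-trivial if and only if the evaluation map $\Sigma^k\Omega^kX\to X$ has a section after passing to suspension spectra.
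\end{thm}

This is an application of the usual duality between bar constructions and loop spaces, and at least for $k$-connected $X$ it may be familiar to experts.

Section \ref{sec:main} contains the proof of Theorem \ref{thm:main}. Section \ref{sec:review} collects what we need about Lubin--Tate theory, and section \ref{sec:finite} uses it to prove Theorems \ref{thm:finite} and \ref{thm:dichotomy}. Theorem \ref{thm:criterion} is proved in section \ref{sec:dual}.

\section{Proof of Theorem \ref{thm:main}.}\label{sec:main}

We work in the $\infty$-category of spectra and often omit $\Sigma^\infty$. We use three properties of the trivial algebra functor; see \cite[\S2.3 and Theorems A, B]{HL}.
\begin{itemize}
\item The structure maps of a trivial algebra are equivariantly null in arities at least $2$.
\item Exact lax monoidal functors preserve trivial algebras. In particular, triviality over $A$ implies triviality.
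\item For every based space $X$, the algebra $F(\Sigma^kX,A)$ is $\E_k$-trivial, and it is trivial over $A$ when $A$ is an $\E_{k+1}$-ring.
\end{itemize}
If $X$ is a finite wedge of spheres of positive dimension, then $F(X,H\Q)$ is a trivial $\E_\infty$-algebra, because $X$ is formal. Smashing with $A$ shows that $F(X,A)$ is trivial for every rational $A$, and trivial over $A$ when this makes sense. This is the easy half of the theorem.

For the other half, fix a prime $p$ and put $G=C_p$. A $G$-spectrum means a functor from $BG$ to spectra, and ordinary spectra carry the trivial action. We write $\rho$ for the real regular representation. Obstruction theory shows that every $G$-map from a finite free $G$-cell spectrum of dimension at most $s$ to an $s$-connected $G$-spectrum is null.

Give $EG=S(\C^\infty)$ its usual cell structure, with one free cell in each dimension, and let $W_s$ be the $s$-skeleton. For $s\geq1$ define $U_s$ and $a_s$ by the cofiber sequence
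\[ (W_{s-1})_+\ra\Sph\overset{a_s}\ra U_s . \]
Nonequivariantly $U_s$ is a wedge of $s$-spheres, and $U_{2j}$ is the representation sphere $S^{j\C}$.

\begin{df}
A spectrum $M$ has \emph{exponent at most $s$} if $M\sma a_s:M\to M\sma U_s$ is null as a $G$-map.
\end{df}

This is a version of the exponent of nilpotence in \cite{MNN17}. The condition is preserved by retracts and by exact functors, such as smash products and Bousfield localizations.

\begin{lem}\label{lem:exponent}
\begin{enumerate}
\item If the composite $(W_s)_+\to\Sph\to U_s$ becomes null after smashing with $M$, then $M$ has exponent at most $s$.
\item If $M$ has exponent at most $s$, then $M^{tG}\simeq*$ and the restriction $M^*(BG)\to M^*(W_{s-1}/G)$ is split injective.
\end{enumerate}
\end{lem}

\begin{proof}
We suppress $M\sma-$ on maps. In (1), the hypothesis gives $a_s=y\,a_{s+1}$ for some $G$-map $y:M\sma U_{s+1}\to M\sma U_s$. We also have $a_{s+1}=\iota\, a_s$, where $\iota:U_s\to U_{s+1}$ is nonequivariantly null. Thus $(1-y\iota)a_s=0$. The map $1-y\iota$ is nonequivariantly the identity, so it is an equivalence, and $a_s=0$.

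In (2), $M$ is an equivariant retract of $M\sma(W_{s-1})_+$, whose Tate construction vanishes. By duality the map $F(U_s,M)\to M$ is also null, so $M\to F((W_{s-1})_+,M)$ has an equivariant retraction. Now take homotopy fixed points.
\end{proof}

From now on fix $n\geq1$ and set
\[ N=n(p-1). \]
Let $C\simeq\E_{n+1}(p)$ be the space of ordered configurations of $p$ points in $\R^{n+1}$. We first check that $C$ stably sees the $N$-skeleton of $EG$.

\begin{lem}\label{lem:config}
There is a map of $G$-spectra $\gamma:\Sigma^\infty_+W_N\to\Sigma^\infty_+C$ commuting with the projections to $\Sph$. Consequently, if $M$ has exponent at most $N$, then $M^*(BG)\to M^*(C/G)$ is split injective.
\end{lem}

\begin{proof}
The cohomology of $C$ is free abelian and is generated by classes $\omega_{ij}$ pulled back from $S^n$ \cite{Coh}. It is a direct sum of subgroups $H_\lambda$ indexed by the partitions $\lambda$ of the set $\{1,\dots,p\}$, and these are permuted by the symmetric group. The subgroup $H_\lambda$ lies in degree $n(p-|\lambda|)$, where $|\lambda|$ is the number of blocks, and it has a basis of products of the $\omega_{ij}$.

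Since $p$ is prime, $G$ acts freely on the partitions with $1<|\lambda|<p$. So $\bigoplus_{0<i<N}H^i(C)$ is a free $\Z[G]$-module, with a basis of classes that are pulled back from spheres. Coinducing these maps to spheres gives a $G$-map
\[ \Sigma^\infty_+C\ra\bigvee\nolimits_\alpha G_+\sma S^{i_\alpha},\qquad 0<i_\alpha<N, \]
which is an isomorphism on homology in degrees strictly between $0$ and $N$. Its fiber $Q$ has homology $H_0(C)\oplus H_N(C)$. The cofiber of $Q\to\Sigma^\infty_+C\to\Sph$ is therefore $N$-connected, so the projection $(W_N)_+\to\Sph$ lifts to $Q$. This gives $\gamma$.

Restriction from $BG$ to $W_{N-1}/G$ now factors through $M^*(C/G)$, and the last claim follows from Lemma \ref{lem:exponent}(2).
\end{proof}

Next we extract the only consequence of triviality that we need until section \ref{sec:dual}.

\begin{lem}\label{lem:diagonal}
If $X$ is a finite based complex and $F(X,A)$ is $\E_{n+1}$-trivial, then the $G$-map
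\begin{equation}\label{eq:diagonal}
(W_N)_+\sma X\ra X\overset{\Delta}\ra X^{\sma p}\ra A\sma X^{\sma p}
\end{equation}
is null.
\end{lem}

\begin{proof}
The unit of $A$ gives a map of non-unital $\E_{n+1}$-rings $F(X,\Sph)\to F(X,A)$. Its target is trivial, so the composite
\[ C_+\sma F(X,\Sph)^{\sma p}\ra F(X,\Sph)\ra F(X,A) \]
is equivariantly null. The first map projects away $C$ and applies the dual of $\Delta$. Since $X$ is dualizable, the composite corresponds to \eqref{eq:diagonal} with $C$ in place of $W_N$. Precompose with $\gamma$.
\end{proof}

\begin{prop}\label{prop:bound}
Let $X$, $b$ and $d$ be as in Theorem \ref{thm:finite}, with $n\geq2d-b$. If $A$ is a ring spectrum for which \eqref{eq:diagonal} is null, then $A\sma X$ has exponent at most $N$.
\end{prop}

\begin{proof}
We have $N\geq(2d-b)(p-1)\geq pd-b$. The spectrum $X\sma U_N$ is $(b+N-1)$-connected, hence $(pd-1)$-connected. We may take $X$ to be a simplicial complex, and then $X^{\sma p}$ is obtained from the diagonal by attaching free cells of dimension at most $pd$. So the map $X\sma a_N:X\to X\sma U_N$ extends along $\Delta$ to a $G$-map $X^{\sma p}\to X\sma U_N$.

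Composing this extension with \eqref{eq:diagonal}, we find that $(W_N)_+\sma X\to A\sma X\sma U_N$ is null. Using the multiplication of $A$, it follows that $(W_N)_+\to U_N$ becomes null after smashing with $A\sma X$. Apply Lemma \ref{lem:exponent}(1).
\end{proof}

Many ring spectra have finite exponent, for example $K(h)$ with $h<\infty$. The key point is that an $\E_{n+1}$-ring cannot have exponent as small as $N$ unless $p$ is invertible in it.

\begin{prop}\label{prop:key}
If an $\E_{n+1}$-ring $B$ has exponent at most $N$, then $p$ is invertible in $\pi_0B$.
\end{prop}

\begin{proof}
Since $B^{tG}\simeq*$, the norm map is an isomorphism
\[ \pi_0B\oplus\ti B_0(BG)=B_0(BG)\overset\cong\ra B^0(BG). \]
Its restriction to the first summand is the transfer $\tr$, which is therefore split injective. Together with Lemma \ref{lem:config}, this gives an additive map
\[ \lambda:B^0(C/G)\ra\pi_0B\qquad\text{with}\qquad\lambda(\tr(1))=1 . \]

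Write $1\in B^0(BG)$ as a norm and restrict to the basepoint. Every element of $\ti B_0(BG)$ is killed by a power of $p$, so we obtain $1=py+y'$ in $\pi_0B$, with $y'$ killed by a power of $p$. Hence
\begin{equation}\label{eq:divisible}
p^j\in p^{j+1}\pi_0B
\end{equation}
for some $j\geq0$. We show that if \eqref{eq:divisible} holds for some $j\geq1$, then it holds for $j-1$. The case $j=0$ is the proposition.

For $x\in\pi_0B$, let $P(x)\in B^0(C/G)$ be the class of the $G$-map
\[ C_+\xrightarrow{\ x^{\sma p}\ }C_+\sma B^{\sma p}\ra B . \]
Then $P(1)=1$. Let $\tau\in\pi^0(BG)$ be the transfer of $1$ in stable cohomotopy. The $p$th smash power of a wedge of $m$ copies of $\Sph$ is a wedge of $m$ copies of $\Sph$ and $(m^p-m)/p$ copies of $G_+$. So for every positive integer $m$,
\[ P(mx)=\Big(m+\frac{m^p-m}{p}\,\tau\Big)P(x). \]
Suppose $p^j=p^{j+1}y$ with $j\geq1$. Applying $P$ to both sides gives
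\[ p^j+(p^{jp-1}-p^{j-1})\tr(1)=\big(p^{j+1}+(p^{(j+1)p-1}-p^j)\tau\big)P(y). \]
Since $jp-1\geq j$, this shows that $p^{j-1}\tr(1)$ is divisible by $p^j$ in $B^0(C/G)$. Applying $\lambda$ gives $p^{j-1}\in p^j\pi_0B$.
\end{proof}

Suppose now that $F(S^n,A)$ is $\E_{n+1}$-trivial. By Lemma \ref{lem:diagonal} and Proposition \ref{prop:bound} with $b=d=n$, the ring $A$ has exponent at most $N$. By Proposition \ref{prop:key}, $p$ is invertible in $\pi_0A$. This holds for every $p$, so $A$ is rational. This proves the first part of Theorem \ref{thm:main}, and with it the Triviality Conjecture.

For the second part we isolate a bottom cell.

\begin{lem}\label{lem:bottom}
Let $R$ be $MU$ or $H\F_p$, and let $X$ be a finite based complex. Suppose that for some $1\leq b\leq n$ there are a stable map $\zeta:S^b\to X$ and a class $\xi\in\ti R^b(X)$ with $\zeta^*\xi=1$. If $F(X,A)$ is $\E_{n+1}$-trivial, then $p$ is invertible in $\pi_0(A\sma R)$.
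\end{lem}

\begin{proof}
The map $\zeta$ factors through the $b$-skeleton $Y$ of $X$. The group $\ti R^b(Y)=\ti H^b(Y;\pi_0R)$ is a quotient of $\ti H^b(Y;\Z)$, so $\xi|_Y$ is pulled back from the generator along a map of spaces $q:Y\to S^b$. The degree of $q\zeta$ maps to $1$ in $\pi_0R$.

Precompose \eqref{eq:diagonal} with $\zeta$, and postcompose with $\xi^{\sma p}$ and the equivariant multiplication $R^{\sma p}\to R$. We get a null $G$-map
\[ (W_N)_+\sma S^b\ra A\sma R\sma (S^b)^{\sma p}. \]
Since $q$ commutes with diagonals, this is the map \eqref{eq:diagonal} for the space $S^b$ and the ring $A\sma R$. Apply Propositions \ref{prop:bound} and \ref{prop:key}.
\end{proof}

Let $X$ be as in the second part of Theorem \ref{thm:main}, and let $b\leq n$ be the lowest degree of its reduced homology. The stable Hurewicz theorem gives a map $\zeta$ representing a basis element of $\ti H_b(X;\Z)$. As the homology is torsion-free, the Atiyah--Hirzebruch spectral sequence for $MU^*(X)$ collapses, and a dual class lifts to $\xi\in\ti{MU}{}^b(X)$.

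By Lemma \ref{lem:bottom}, the ring spectrum $A\sma F(\Sph/p,\Sph/p)$ is $MU$-acyclic. It vanishes by the nilpotence theorem \cite{DHS}, and so $A/p\simeq*$ for every $p$. This completes the proof of Theorem \ref{thm:main}.

\section{Review of Lubin--Tate theory and the Frobenius.}\label{sec:review}

We begin with three standard facts, stated at a fixed prime $p$.
\begin{itemize}
\item A finite spectrum of type $t<\infty$ has nonzero $K(r)$-homology for all $r\geq t$ \cite[2.11]{Rav}.
\item A $p$-local ring spectrum that is $K(h)$-acyclic for all $0\leq h\leq\infty$ is zero \cite[Theorem 3]{HS}.
\item A finite $p$-local spectrum of type $1\leq t<\infty$ has a $v_t$-self map of positive degree, and the cofiber of any $v_t$-self map has type $t+1$ \cite[Theorem 9]{HS}.
\end{itemize}

Fix a height $1\leq h<\infty$ and put $r=h-1$. Let $E$ be the Lubin--Tate $\E_\infty$-ring with
\[ E_*=W(\F_{p^h})[[u_1,\dots,u_r]][u^{\pm1}],\qquad |u|=2, \]
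oriented so that $v_i=u_iu^{p^i-1}$ for $i\leq r$, where $u_0=v_0=p$. Let
\[ K=E/v_0\sma_E\dots\sma_EE/v_{r-1}, \]
so that $K=E$ when $r=0$. We choose an associative $E$-algebra structure on $K$ \cite{Ang}. The ring $\Lambda=\pi_0K$ is a discrete valuation ring with uniformizer $v=u_r$.

For the rest of this section assume $r\geq1$. The ring $E^0(BG)=E_0[[z]]/[p](z)$ is finite free over $E_0$, and
\[ M^*(BG)\cong M^*\otimes_{E_0}E^0(BG) \]
for each $K(h)$-local $E$-module $M$. Weierstrass preparation gives
\[ K^0(BG)=\Lambda[z]/\big(z^{p^r}g(z)\big), \]
where $g$ is an Eisenstein polynomial of degree $p^r(p-1)$; see \cite[\S4]{Hahn}. So $\mc O=\Lambda[z]/g$ is a discrete valuation ring, whose valuation $\nu$ satisfies
\[ \nu(z)=1,\qquad\nu(v)=p^r(p-1). \]
Moreover $\pi_0K^{tG}=z^{-1}K^0(BG)=\mc O[1/z]$.

Every $\E_\infty$-ring $R$ has a natural ring map $\varphi:R\to R^{tG}$, the Tate-valued Frobenius \cite[\S IV.1]{NS}. For $m\geq0$ it sends $x\in\pi_mR$ to the Tate class of
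\[ S^m\overset\Delta\ra S^{m\rho}\xrightarrow{\ x^{\sma p}\ }R^{\sma p}\ra R . \]
Let $R$ be $E$ or its connective cover. Then $\varphi$ and the canonical map give two ring maps $BP\to R^{tG}$, hence a ring map $BP\sma BP\to R^{tG}$. As in \cite[\S2]{Hahn}, the congruence between the left and right units of $BP_*BP$ implies
\begin{equation}\label{eq:invariant}
\varphi(v_i)\equiv v_i\mod(v_0,\dots,v_{i-1})\quad\text{in }\pi_*R^{tG}.
\end{equation}

For $x\in\pi_{2\ell}E$ with $\ell\geq0$, let $P(x)\in E^0(BG)$ correspond to $x^{\sma p}:S^{2\ell\rho}\to E$ under the Thom isomorphism and periodicity. The following computation is due to Hahn \cite[\S4]{Hahn}.

\begin{lem}\label{lem:valuation}
For $e\geq0$, the image of $P(v_r^e)$ in $\mc O$ has valuation $e(p-1)$.
\end{lem}

\begin{proof}
Put $\ell=e(p^r-1)$. The Euler class of the complex reduced regular representation is a unit times $z^{p-1}$. So $\varphi(v_r^e)$ is a unit times $z^{\ell(p-1)}P(v_r^e)$. By \eqref{eq:invariant}, its image in $\pi_*K^{tG}$ is $v_r^e$. Therefore $\nu(P(v_r^e))=ep^r(p-1)-\ell(p-1)=e(p-1)$.
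\end{proof}

The ring $K$ has no equivariant $p$-fold multiplication. Hahn overcomes this by coning off $g(z)$. We instead multiply by a controlled power of the Euler class.

\begin{lem}\label{lem:multiplication}
Let $j=p+p^2+\dots+p^r$. There is a $G$-map of $E$-modules
\[ \psi:K^{\sma_Ep}\ra K\sma U_{2j} \]
whose restriction along the unit $E=E^{\sma_Ep}\to K^{\sma_Ep}$ is $1\sma a_{2j}$.
\end{lem}

\begin{proof}
Let $E'$ and $K'$ be the connective covers of $E$ and $K$. For a finite $E'$-module $M$, put
\[ \Theta(M)=F_{E'}(M^{\sma_{E'}p},K')^{tG}. \]
This contravariant functor is exact. Indeed, the $p$th power of an extension has a finite filtration whose intermediate quotients are induced, and these contribute nothing to the Tate construction; compare \cite[III.1.1]{NS}.

Fix $i<r$. Let $V=E'/v_i$, which has cells in dimensions $0$ and $w=2p^i-1$. The diagonal $S^{w-1}\to S^{(w-1)\rho}$ has a finite free cofiber, so it identifies $\Theta(\Sigma^{w-1}E')$ with $\Sigma^{1-w}K'^{\,tG}$. We get a fiber sequence
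\[ \Theta(V)\ra K'^{\,tG}\ra\Sigma^{1-w}K'^{\,tG} \]
in which the second map sends $1$ to the image of $\varphi(v_i)$. This image is zero by \eqref{eq:invariant}, because $v_0,\dots,v_i$ vanish in $\pi_*K'$. So $1$ lifts to a class in $\pi_0H^{tG}$, where $H=F_{E'}(V^{\sma_{E'}p},K')$.

Put $s=2p^{i+1}\geq pw$. The map $a_s$ induces an equivalence $H^{tG}\simeq(H\sma U_s)^{tG}$. The homotopy of $H$ vanishes below degree $-pw$, so $H\sma U_s$ is connective, and so are its homotopy orbits. Our class therefore lifts to $\pi_0(H\sma U_s)^{hG}$. In other words, it comes from a $G$-map
\[ V^{\sma_{E'}p}\ra K'\sma U_s . \]
The restriction of this map to $E'$ agrees with $1\sma a_s$ in $\pi_0(K'\sma U_s)^{tG}$. Since $K'\sma U_s$ is $0$-connected, the two already agree in $\pi_0(K'\sma U_s)^{hG}$.

Extending scalars gives $G$-maps $(E/v_i)^{\sma_Ep}\to K\sma U_{2p^{i+1}}$ for $0\leq i<r$. To obtain $\psi$, smash them together over $E$ and use the multiplication of $K$.
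\end{proof}

\section{Suspensions of an arbitrary finite complex.}\label{sec:finite}

We now prove the higher-height counterpart of Proposition \ref{prop:key}. Together with Lemma \ref{lem:diagonal} and Proposition \ref{prop:bound}, applied at every prime, it gives Theorem \ref{thm:finite}.

\begin{prop}\label{prop:heights}
Let $A$ be an $\E_{n+1}$-ring and $X$ a finite spectrum such that $A\sma X$ has exponent at most $N$. Then $K(h)\sma A\simeq*$ whenever $\type_p(X)<h\leq\infty$.
\end{prop}

\begin{proof}
Suppose first that $h=\infty$. Then $H\F_p\sma X$ is nonzero. If $H\F_p\sma A$ were also nonzero, a shift of $H\F_p$ would be a retract of $H\F_p\sma A\sma X$. This contradicts Lemma \ref{lem:exponent}(2), since $H\F_p^{tG}$ is nonzero.

Now let $h<\infty$, and use the notation of section \ref{sec:review}. The coefficients of $v^{-1}K$ form a graded field, carrying a formal group of height $r$. So $v^{-1}K$ is a wedge of shifts of $K(r)$ \cite[\S1]{HS}. Since $r\geq\type_p(X)$, the finitely generated $K_*$-module $K_*X$ is not torsion. As $K_*$ is a graded principal ideal domain, a shift of $K$ is a retract of $K\sma X$. Hence $K\sma A$ has exponent at most $N$. Put
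\[ B=L_{K(h)}(E\sma A),\qquad\overline B=B\sma_EK\simeq L_{K(h)}(K\sma A). \]
Then $B$ is an $\E_{n+1}$-algebra over $E$, and $\overline B$ is a ring of exponent at most $N$. Since $K(h)\sma K$ is nonzero, it suffices to prove that $\overline B\simeq*$.

If $r=0$, then $\overline B=B$ is $K(1)$-local, and $p$ is invertible in it by Proposition \ref{prop:key}. So it vanishes.

Assume $r\geq1$, and let $J$ be the kernel of $\Lambda\to\pi_0\overline B$. By freeness, the kernel of $K^0(BG)\to\overline B{}^0(BG)$ is $J\cdot K^0(BG)$. This kernel contains $z^N$, because $a_{2N}$ factors through $a_N$. But $z$ is not nilpotent in $K^0(BG)$. So $J=(v^e)$ for some finite $e\geq0$, and we must show that $e=0$.

Let $x=v_r^e$, of degree $2\ell$. It maps to zero in $\pi_*\overline B$, so the $G$-map
\[ x^{\sma p}:S^{2\ell\rho}\ra\overline B{}^{\sma_Ep}\simeq B^{\sma_Ep}\sma_EK^{\sma_Ep} \]
is null. Smash with $C_+$. Then apply the structure map $C_+\sma B^{\sma_Ep}\to B$ to the first factor, and the map $\psi$ of Lemma \ref{lem:multiplication} to the second. The result is a null $G$-map
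\[ C_+\sma S^{2\ell\rho}\ra\overline B\sma U_{2j}. \]
Since $x$ comes from $E$, the Thom isomorphism identifies this map, up to a unit, with the image of $z^jP(x)$ in $\overline B{}^0(C/G)$. By Lemma \ref{lem:config}, $z^jP(x)$ already vanishes in $\overline B{}^0(BG)$. Therefore
\[ z^jP(x)\in v^e\,K^0(BG). \]

Multiplication by $z^{p^r}$ embeds $\mc O$ in $K^0(BG)$ with $\Lambda$-free cokernel. As $j\geq p^r$, we deduce that $z^{j-p^r}P(x)\in v^e\mc O$. Taking valuations and using Lemma \ref{lem:valuation},
\[ j-p^r\ \geq\ ep^r(p-1)-e(p-1)\ =\ e(p-1)(p^r-1). \]
But $j-p^r=(p^r-p)/(p-1)$ is less than $p^r-1$. Hence $e=0$.
\end{proof}

For the converse we use that a periodic self map makes a complex look like an arbitrarily high suspension. This idea is standard in unstable periodic homotopy theory; see for instance \cite[\S2]{Heu}.

\begin{lem}\label{lem:acyclic}
Let $A$ be a ring spectrum that is $K(h)$-acyclic at $p$ for all $t<h\leq\infty$. If $Z$ is a finite $p$-torsion spectrum of type greater than $t$, then $F(Z,A)\simeq*$.
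\end{lem}

\begin{proof}
The $p$-local ring spectrum $A\sma F(Z,Z)$ is acyclic for every $K(h)$, so it is zero. The spectrum $F(Z,A)$ is a module over it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dichotomy}]
Let $d=\dim X$. For $m\geq1$, the complex $\Sigma^mX$ has dimension at most $m+d$ and no reduced homology below degree $m$. So Theorem \ref{thm:finite} gives the ``only if'' direction for all $k\geq m+2d+1$.

Conversely, assume \eqref{eq:height}. If $X$ has nonzero reduced rational homology, then it has type $0$ at every prime, and Lemma \ref{lem:acyclic} with $Z=\Sph/p$ shows that $A$ is rational. For $m\geq2$ there is a rational equivalence from a finite wedge of spheres to $\Sigma^mX$. The claim then follows from the observation at the start of section \ref{sec:main}.

Otherwise $\Sigma^\infty X$ is a finite wedge of nonzero finite $p$-torsion spectra $X_p$, of types $t_p\geq1$. Choose a $v_{t_p}$-self map of each $X_p$. After iterating them, we may assume that they all have the same degree $q>0$. Their wedge is a stable map $f:\Sigma^qX\to X$. For all $m$ above a bound depending only on $X$, it is represented by a map of spaces $\Sigma^{m+q}X\to\Sigma^mX$.

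By Lemma \ref{lem:acyclic}, $f$ is an equivalence on $A$-cochains. Its iterates are maps of spaces, so they give equivalences of $\E_k$-algebras
\[ F(\Sigma^mX,A)\simeq F(\Sigma^{m+sq}X,A),\qquad s\geq0, \]
which are $A$-linear when $A$ is an $\E_{k+1}$-ring. The right-hand side is trivial as soon as $m+sq\geq k$.
\end{proof}

The same device shows that the dimension alone cannot control the range in Theorem \ref{thm:finite}.

\begin{prop}\label{prop:example}
Let $E$ be Lubin--Tate theory of height $2$ at $p$. For each $c\geq1$ there is a connected finite complex $X$, of type $1$ at $p$, such that $F(X,E)$ is $\E_{\dim X+c}$-trivial.
\end{prop}

\begin{proof}
Let $M=\Sph/p$, and let $Y$ be the cofiber of a $v_1$-self map $\Sigma^qM\to M$ with $q\geq c+2$. Choose a $v_2$-self map $w:Y\to\Sigma^{-s}Y$ with $s\geq q$. Let $Z$ be the fiber of the composite $M\to Y\to\Sigma^{-s}Y$. It has type $1$, and its cells have dimension at most $1$. The induced map $\Sigma^qM\to Z$ has cofiber equal to the fiber of $w$, which has type $3$. So this map is an equivalence on $E$-cochains.

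For large $m$, the spectrum $\Sigma^mZ$ is the suspension spectrum of a connected complex $X$ of dimension at most $m+1$, and our map comes from a map of spaces $S^{m+q}\cup_pe^{m+q+1}\to X$. Its source is an $(m+q-1)$-fold suspension, and $m+q-1\geq\dim X+c$.
\end{proof}

\section{The dual $DX$ and stable sections.}\label{sec:dual}

This section proves Theorem \ref{thm:criterion}. For a based space $Y$, let $Y^\bullet$ be the cosimplicial cobar construction, which has $Y^s$ in degree $s$ and totalization $\Omega Y$. There are natural maps
\[ \Sigma^\infty_+\Omega Y\ra T(Y)=\Tot\Sigma^\infty_+Y^\bullet\ra T_1(Y)=\Tot_1\Sigma^\infty_+Y^\bullet\simeq\Sph\vee\Sigma^{-1}\Sigma^\infty Y . \]
On the reduced summands, the composite is the evaluation map up to sign. We need the following form of the convergence of the Eilenberg--Moore spectral sequence, which goes back to Dwyer \cite{Dwy}.

\begin{lem}\label{lem:convergence}
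Let $Y$ be connected, with finitely generated homotopy groups.
\begin{enumerate}
\item If $Y$ is simply connected, then $\Sigma^\infty_+\Omega Y\to T(Y)$ is an equivalence.
\item If $Y$ is a loop space and $Z$ is a finite spectrum, then $[Z,\Sigma^\infty_+\Omega Y]$ and $[Z,T(Y)]$ have the same image in $[Z,T_1(Y)]$.
\end{enumerate}
\end{lem}

\begin{proof}
In both cases $Y$ has finite type. Put $R=\Sigma^\infty_+\Omega Y$ and $\pi=\pi_1Y$, and let $I\subset\Z[\pi]=\pi_0R$ be the augmentation ideal. The $R$-modules are the local systems of spectra on $Y$, and the constant systems are those restricted along $R\to\Sph$. The adjunction between $\Sph\sma_R-$ and restriction gives a cosimplicial resolution of each $R$-module $M$. Its terms are the constant systems $\Sigma^\infty_+Y^s\sma(\Sph\sma_RM)$. Write $\mc T(M)$ for its totalization, so that $\mc T(R)=T(Y)$.

The functor $\mc T$ is exact. It commutes with limits of uniformly bounded below towers, since $Y$ has finite type. The map $M\to\mc T(M)$ is an equivalence for constant $M$, by an extra degeneracy. Using Postnikov towers, it is an equivalence whenever $M$ is bounded below and $I$ acts nilpotently on each $\pi_iM$. Taking $M=R$ proves (1).

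In (2), $R$ is an $\E_2$-ring, and each $\pi_iR$ is finitely generated over the noetherian ring $\Z[\pi]$. Choose generators $x_1,\dots,x_l$ of $I$ and put
\[ R_j=R/x_1^j\sma_R\dots\sma_RR/x_l^j,\qquad\widehat R=\operatorname{holim}_jR_j . \]
Then $[Z,\widehat R]$ is the $I$-adic completion of the finitely generated module $[Z,R]$. The previous paragraph applies to each $R_j$, so $\widehat R\simeq\mc T(\widehat R)$. Each $x_i$ maps to zero in $\Sph$, so the tower $\Sph\sma_RR_j$ is pro-isomorphic to the constant tower $\Sph$. Hence $R\to\widehat R$ becomes an equivalence after applying $\Sph\sma_R-$, and
\[ T(Y)=\mc T(R)\simeq\mc T(\widehat R)\simeq\widehat R . \]
Finally, $T_1(Y)$ is the fiber of a map between two constant systems, so $I^2$ annihilates $[Z,T_1(Y)]$. Since $[Z,R]$ surjects onto $[Z,\widehat R]/I^2$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
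Suppose there is a stable section. Evaluation induces a map of non-unital $\E_k$-rings
\[ F(X,\Sph)\ra F(\Sigma^k\Omega^kX,\Sph), \]
whose target is trivial. The section gives a retraction of the underlying spectra, which we may regard as a map of trivial algebras. The composite is an equivalence of $\E_k$-rings from $F(X,\Sph)$ to a trivial algebra.

Conversely, suppose $DX$ is $\E_k$-trivial. We first claim that $X$ is $(k-1)$-connected. If not, its lowest nonzero homotopy group lies in a degree $b$ with $2\leq b\leq k-1$, and it surjects onto some $\F_p$. Lemma \ref{lem:bottom}, with $A=\Sph$, $R=H\F_p$ and $n=k-1$, then says that $p$ is invertible in $\F_p$, which is absurd.

For an augmented $\E_k$-ring $B$, write $\ti B$ for the augmentation ideal and $\Barc B=\Sph\sma_B\Sph$. The inclusions of the $1$-skeleta of the successive bar constructions give a natural map
\[ \sigma:\Sigma^k\ti B\ra\Barc^kB . \]
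If $B$ is trivial, then it lifts to a graded algebra with $\ti B$ in weight one, and $\sigma$ is the inclusion of the weight one summand. So $\sigma$ has a retraction when $B=DX$.

It remains to identify the dual of $\sigma$. For $\E_\infty$-rings the bar construction is a pushout, so there are natural maps $\Barc^iDX\to D\Omega^iX$. They have adjoints
\[ \theta_i:\Sigma^\infty_+\Omega^iX\ra F(\Barc^iDX,\Sph). \]
Since $X$ is finite, $\theta_0$ is an equivalence and $(\Barc^iDX)^{\sma s}\simeq\Barc^iD(X^s)$. Suppose that $\theta_i$ is an equivalence for all powers of $X$. Dualizing the simplicial bar construction then gives
\[ F(\Barc^{i+1}DX,\Sph)\simeq T(\Omega^iX), \]
and identifies $\theta_{i+1}$ with the natural map. By Lemma \ref{lem:convergence}(1) and induction, $\theta_i$ is an equivalence for $X$ and all its powers when $i\leq k-1$.

Put $Y=\Omega^{k-1}X$ and $Z=\Sigma^{-k}\Sigma^\infty X$. The dual of $\sigma$ is, up to sign, the composite
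\[ T(Y)\ra T_1(Y)\ra\Sigma^{-1}\Sigma^\infty Y\ra Z, \]
where the last map is evaluation. We have shown that it has a section. The space $Y$ is simply connected if $k=1$, and is a connected loop space if $k\geq2$. By Lemma \ref{lem:convergence}, the composite $\Sigma^\infty_+\Omega Y\to Z$ has a section as well. This map factors through the evaluation map $\Sigma^\infty\Omega^kX\to Z$, which therefore has a section.
\end{proof}

\end{document}
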